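\documentclass[aps,pra,11pt,amsmath,amssymb,onecolumn,eqsecnum]{revtex4-2}
\usepackage{physics}
\usepackage{amsthm}
\newcommand{\Fs}{\mathcal{F}^{(2)}}
\newcommand{\Fb}{\mathcal{F}^{(3)}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\fock}{\mathfrak{F}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Gaussian--Poisson limit and attainable precision for quantum statistical models with parameter-dependent rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Where the rank of a parametric density operator changes, the quantum Fisher information can drop below the value given by the Bures metric.
Ye and Lu showed that the Cram\'er--Rao bound written with the Bures metric remains valid there.
We determine the precision that can be attained near such a point, allowing collective measurements and biased estimators.
We prove that many copies of a finite-dimensional model, with any number of parameters and any spectrum, are locally asymptotically equivalent to the product of a Gaussian shift model and a quantum Poisson state.
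For one parameter, this gives an exact variational formula for the local worst-case error.
At every interior point where the quantum Fisher information jumps, this error strictly exceeds the Bures bound, by an explicit amount that has the optimal order for small jumps.
It lies within a factor \(e\) of the inverse of the discontinuous quantum Fisher information, and the factor \(e\) is optimal.
For frequency estimation under transverse noise, the Bures bound vanishes at long probing times, whereas the true error tends to a positive constant that we compute.
\end{abstract}

\maketitle

\section{Introduction}

The quantum Cram\'er--Rao bound (QCRB) limits the error of locally unbiased estimators by the inverse of the quantum Fisher information (QFI)~\cite{Helstrom}.
For a regular one-parameter model it has a stronger meaning.
With many copies, it equals the least worst-case error, over a small neighborhood of the parameter point, that any estimator can achieve~\cite{FY2023}.

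The situation is less clear where the rank of the density operator changes.
\v{S}afr\'anek found that the usual expression for the QFI can jump at such a point and differ from the Bures metric~\cite{Safranek}.
Seveso \textit{et al.} questioned the QCRB there.
They expected, without proof, that the Bures metric would be the right figure of merit for adaptive estimation in a noisy qubit model~\cite{Seveso}.
Ye and Lu showed that the limiting version of the QCRB, which uses the Bures metric, holds for locally unbiased estimators~\cite{YeLu} (see also Ref.~\cite{YCH}).
These results do not say what precision is attainable, or whether either quantity describes it.

For regular models, such questions are answered by quantum local asymptotic normality, which replaces many copies of the state by a Gaussian model.
Channels that perform this replacement in both directions are known for full rank and simple spectrum~\cite{KahnGuta}, for fixed rank and simple nonzero spectrum~\cite{Lahiry}, and for unitary orbits~\cite{Yamaguchi}.
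The representation theorem of Fujiwara and Yamagata also has a purely Gaussian limit~\cite{FY2023}.
Zhou's recent purification approach to optimal estimation assumes fixed rank and simple nonzero spectrum, and raises the question of removing both assumptions~\cite{Zhou}.
On the other hand, Poisson factors are familiar in classical limit experiments~\cite{LeCam}, and Tsang introduced Poisson states to describe rare quantum objects~\cite{TsangPoisson} (see also Ref.~\cite{CJL}).
For qubit tomography, Acharya and Gu\c{t}\u{a} reduced the difficulty near pure states to a binomial estimation problem~\cite{Acharya}.

In this work we find the local limit model at an arbitrary finite-dimensional state, with no condition on rank or degeneracy.
It is a Gaussian model accompanied by an independent Poisson state.
We then use it to prove lower bounds that are strictly stronger than the limiting QCRB and need no unbiasedness, together with upper bounds that show how sharp they are.

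Section~\ref{sec:setup} fixes the notation and the figure of merit.
Section~\ref{sec:limit} presents the limit model, and Sec.~\ref{sec:bounds} derives the new bounds.
Examples follow in Sec.~\ref{sec:examples} and a summary in Sec.~\ref{sec:conclusion}.
The appendices contain the proof of the limit theorem and the construction of the estimators.

\section{Expressions for the QFI and the worst-case error}
\label{sec:setup}

Let \(\rho_\theta\) be a twice continuously differentiable family of density operators on a finite-dimensional space \(\mathcal H\).
The point of interest is \(\theta=0\), which is interior to the parameter range unless stated otherwise.
Write \(\rho_0=\sum_j\lambda_j\op{j}\), let \(P\) project onto the support of \(\rho_0\), and put \(Q=\openone-P\).
For a state \(\rho\) near \(\rho_0\), define
\begin{equation}\label{eq:schur}
 S(\rho):=\rho-\rho P(P\rho P)^{-1}P\rho ,
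\end{equation}
with the inverse taken on \(P\mathcal H\).
This Schur complement is positive semidefinite and supported on \(Q\mathcal H\).
It is the singular part of \(\rho\) in the Lebesgue decomposition of Ref.~\cite{FY2020}.
Because \(S(\rho_\theta)\geq0\) on both sides of \(\theta=0\) and \(S(\rho_0)=0\), its linear term vanishes:
\begin{equation}\label{eq:expansion}
 \rho_\theta=\rho_0+\theta D+O(\theta^2),\qquad
 S(\rho_\theta)=\theta^2\Gamma+o(\theta^2),\qquad \Gamma\geq0 .
\end{equation}
The vanishing term is \(\theta\,QDQ\).
Hence the equation \(D=(L\rho_0+\rho_0L)/2\) for the symmetric logarithmic derivative (SLD) has a Hermitian solution \(L\) at the point itself, even if the SLD diverges as \(\theta\to0\).

With the labels of Ref.~\cite{YeLu}, the two competing quantities are
\begin{equation}
 \Fs:=\sum_{\lambda_j+\lambda_k>0}\frac{2|D_{jk}|^2}{\lambda_j+\lambda_k}=\tr(\rho_0L^2),
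 \qquad
 \Fb:=8\lim_{\theta\to0}\frac{1-\norm{\sqrt{\rho_0}\sqrt{\rho_\theta}}_1}{\theta^2}.
\end{equation}
They agree for models of constant rank~\cite{Safranek}.
To compare them in general, put \(s_\theta=\tr S(\rho_\theta)\).
The model \(\sigma_\theta=[\rho_\theta-S(\rho_\theta)]/(1-s_\theta)\) has constant rank and derivative \(D\) at zero.
Since \(\sqrt{\rho_0}\,S(\rho_\theta)=0\), we have \(\|\sqrt{\rho_0}\sqrt{\rho_\theta}\|_1=\sqrt{1-s_\theta}\,\|\sqrt{\rho_0}\sqrt{\sigma_\theta}\|_1\).
The jump of the QFI is therefore
\begin{equation}\label{eq:jump}
 \Delta:=\Fb-\Fs=4\tr\Gamma .
\end{equation}
We call \(\delta:=\Delta/\Fb\) the relative jump.

Let \(\mathcal E_\theta\) be the mean square error of an estimator obtained from a measurement on \(\rho_\theta^{\otimes n}\).
The limiting QCRB of Ref.~\cite{YeLu} states that \(n\mathcal E_0\geq1/\Fb\) for locally unbiased estimators.
At an interior point, Helstrom's argument with the operator \(L\) even gives \(n\mathcal E_0\geq1/\Fs\) for these estimators~\cite{Safranek}.
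However, Ye and Lu observed that the maximum likelihood estimator need not be locally unbiased at a rank-changing point.
To cover all estimators, we use the local asymptotic minimax error
\begin{equation}\label{eq:risk}
 \risk:=\sup_{K>0}\risk_K,\qquad
 \risk_K:=\lim_{n\to\infty}\ \inf\ \sup_{|\theta|\leq K/\sqrt n} n\,\mathcal E_\theta .
\end{equation}
The infimum runs over all collective measurements and all estimators.
The limit is shown to exist below.

The Bayesian Cram\'er--Rao inequality~\cite{GillLevit,TsangBayes} carries the limiting QCRB over to this setting, and measuring \(L\) on each copy gives an upper bound.
The existing tools thus yield
\begin{equation}\label{eq:old}
 1/\Fb\leq\risk\leq1/\Fs .
\end{equation}
The ratio of the two ends can be arbitrarily large.

\section{Limit model at rank-changing points}
\label{sec:limit}

The limit system has two parts.
The Gaussian part is the usual one of quantum local asymptotic normality~\cite{KahnGuta,FY2023}.
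It contains one bosonic mode \(c_{jk}\) for each pair with \(\lambda_j>\lambda_k\geq0\).
It also contains a classical variable \(\xi\), which ranges over the space \(\Xi\) of traceless Hermitian operators on \(P\mathcal H\) that commute with \(\rho_0\).
Call a Hermitian operator \(X\) \emph{centered} if \(\tr(\rho_0X)=0\), and associate with it the quadrature
\begin{equation}\label{eq:G}
 G(X):=\tr(\xi X)+\sum_{\lambda_j>\lambda_k}\sqrt{\lambda_j-\lambda_k}\,
 \big(X_{kj}c_{jk}^\dagger+X_{jk}c_{jk}\big).
\end{equation}
The Gaussian state \(\Phi_D\) is specified by
\begin{equation}\label{eq:gauss}
 \big\langle e^{iG(X)}\big\rangle=\exp\big[i\tr(DX)-\tfrac12\tr(\rho_0X^2)\big].
\end{equation}

The Poisson part consists of a random number \(N\) of particles, each with state space \(Q\mathcal H\).
Its observables form the algebra \(\mathcal P=\bigoplus_{k\geq0}\mathcal P_k\), where \(\mathcal P_k\) is the algebra of permutation-invariant operators on \((Q\mathcal H)^{\otimes k}\).
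Its state is the Poisson state~\cite{TsangPoisson}
\begin{equation}\label{eq:poisson}
 \Pi_\Gamma:=e^{-\tr\Gamma}\bigoplus_{k\geq0}\frac{\Gamma^{\otimes k}}{k!}.
\end{equation}
Trace norms on the limit system include an integral over \(\xi\).

\begin{prop}\label{prop:limit}
Let \(\rho_0\) be any density operator on \(\mathcal H\).
Let \(\rho_{n,h}\) be density operators, with \(h\) in an arbitrary index set, such that
\begin{equation}\label{eq:hyp}
 \sqrt n\,(\rho_{n,h}-\rho_0)\to D_h,\qquad nS(\rho_{n,h})\to\Gamma_h
\end{equation}
uniformly in \(h\), where the families \(D_h\) and \(\Gamma_h\) are bounded.
Then there are channels \(\mathcal T_n\) and \(\mathcal S_n\), independent of \(h\), for which
\begin{align}
 \sup_h\big\|\mathcal T_n(\rho_{n,h}^{\otimes n})-\Phi_{D_h}\otimes\Pi_{\Gamma_h}\big\|_1&\to0,\label{eq:forward}\\
 \sup_h\big\|\mathcal S_n(\Phi_{D_h}\otimes\Pi_{\Gamma_h})-\rho_{n,h}^{\otimes n}\big\|_1&\to0.\label{eq:backward}
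\end{align}
\end{prop}

The proof is in Appendix~\ref{app:limit}.
For a twice continuously differentiable model with \(\theta\in\mathbb R^p\), Taylor expansion gives Eq.~\eqref{eq:hyp} for \(\rho_{n,h}=\rho_{h/\sqrt n}\) and \(|h|\leq K\), with \(D_h\) linear and \(\Gamma_h\) quadratic in \(h\).
For constant rank we have \(\Gamma_h=0\), and we recover local asymptotic normality with degenerate eigenvalues allowed.

The channels transfer every measurement from one model to the other.
Consequently, for any bounded loss function and any number of parameters, the optimal Bayes and minimax risks converge to those of the limit model.

We now return to one parameter, where the limit state is \(\Phi_{hD}\otimes\Pi_{h^2\Gamma}\).
If \(|h|\leq K\), clipping an estimate of \(h\) to \([-K,K]\) cannot increase its error, so the squared loss may be treated as bounded.
For a measurement \(M\) with such estimates \(x\), put \(T=\int x\,M(dx)\).
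Then \(\int(x-h)^2M(dx)\geq(T-h)^2\), with equality for the spectral measurement of \(T\).
Hence the limit in Eq.~\eqref{eq:risk} exists and has the exact value
\begin{equation}\label{eq:exact}
 \risk_K=\inf_T\max_{|h|\leq K}r(h),\qquad
 r(h):=\big\langle(T-h)^2\big\rangle_{\Phi_{hD}\otimes\Pi_{h^2\Gamma}},
\end{equation}
where \(T\) runs over the bounded observables of the limit system.

The limit model gives the jump a statistical meaning.
By Eqs.~\eqref{eq:jump}, \eqref{eq:gauss}, and \eqref{eq:poisson}, one can observe two independent variables
\begin{equation}\label{eq:classical}
 G(L)\sim\mathrm{Normal}(h\Fs,\Fs),\qquad N\sim\mathrm{Poisson}(\Delta h^2/4).
\end{equation}
For \(h\neq0\) their Fisher informations are \(\Fs\) and \(\Delta\), which add up to \(\Fb\).
The count \(N\), however, is blind to the sign of \(h\).
A similar ambiguity affects null measurements on pure states, where it can be removed by displacing the measurement~\cite{Girotti}.
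Here every observable commutes with \(N\), and the next section shows that the resulting loss is unavoidable.

\section{Improved bounds at rank-changing points}
\label{sec:bounds}

\begin{prop}\label{prop:bounds}
If \(\Fs=0\), then \(\risk=\infty\). If \(\Fs>0\), then
\begin{equation}\label{eq:lower}
 \risk\geq\max\left\{\frac{1+\delta^2/10}{\Fb},\ \frac{1}{e\,\Fs}\right\}
\end{equation}
and
\begin{equation}\label{eq:upper}
 \risk\leq\frac{1-\tau+5\tau^2}{\Fs},\qquad \tau:=\min\left\{\frac{\Delta}{\Fs},\frac1{10}\right\}.
\end{equation}
If moreover \(\rho_0\) is pure and \(\Delta>0\), then
\begin{equation}\label{eq:pure}
 \frac{1}{\sqrt{e\,\Fs}}\leq\sqrt{\risk}\leq\frac{1}{\sqrt{e\,\Fs}}+\frac{8}{\sqrt\Delta}.
\end{equation}
\end{prop}

Thus both inequalities in Eq.~\eqref{eq:old} are strict whenever \(\Fs>0\) and \(\Delta>0\).
For a small jump, \(\Delta\leq\Fs/10\), Eq.~\eqref{eq:upper} gives \(\Fb\risk\leq1+4\tau^2+5\tau^3\) with \(\tau\leq1.1\,\delta\), so that
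\begin{equation}
 \delta^2/10\leq\Fb\risk-1\leq6\,\delta^2 .
\end{equation}
The first bound in Eq.~\eqref{eq:lower} therefore has the right order.
For a large jump at a pure state, Eq.~\eqref{eq:pure} gives \(\Fs\risk\to1/e\) as \(\Delta/\Fs\to\infty\).
The constant in the second bound therefore cannot be improved.

\begin{proof}
The upper bounds are proved in Appendix~\ref{app:estimators}.
For the lower bounds we use the purification constructed in Appendix~\ref{app:limit}; see Eq.~\eqref{eq:restriction}.
The observables of the limit system act on a product of two Fock spaces and commute with the number \(N\) of quanta in the second one.
The limit state is represented by the coherent vector
\begin{equation}\label{eq:psi}
 \psi_h=\ket{hY}\otimes\ket{hC},\qquad
 Y=\tfrac12L\sqrt{\rho_0},\qquad C=\sqrt\Gamma ,
\end{equation}
where \(\|Y\|_2^2=\Fs/4\) and \(\|C\|_2^2=\Delta/4\).
Hence \(r(h)=\|(T-h)\psi_h\|^2\).
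For real \(s\) and \(t\) we have \(\braket{sY}{tY}=\exp[-(s-t)^2\|Y\|_2^2/2]\), and likewise for \(C\).

We begin with the second bound in Eq.~\eqref{eq:lower}, which is a two-point bound.
Put \(\chi=(-1)^N\psi_{-h}=\ket{-hY}\otimes\ket{hC}\).
Since \(T\) commutes with \(N\), we have \(\|(T+h)\chi\|^2=r(-h)\).
For \(h>0\),
\begin{equation}
 2h\,e^{-\Fs h^2/2}=2h\langle\chi,\psi_h\rangle
 =\langle(T+h)\chi,\psi_h\rangle-\langle\chi,(T-h)\psi_h\rangle
 \leq\sqrt{r(-h)}+\sqrt{r(h)} .
\end{equation}
Only \(\Fs\) appears for this symmetric pair of points, in line with Ref.~\cite{ZhouJiang}.
It follows that \(\risk\geq h^2e^{-\Fs h^2}\) for every \(h\).
The supremum of the right-hand side is \(1/(e\Fs)\), and is infinite if \(\Fs=0\).

For the first bound, rescale the parameter so that \(\Fb=1\).
Then \(\Delta=\delta\), \(\|\psi_h'\|=1/2\), and \(\langle\psi_h,\psi_h'\rangle=0\), where a prime denotes \(d/dh\).
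Define the bias and a residual vector by
\begin{equation}
 b(h):=\langle\psi_h,(T-h)\psi_h\rangle,\qquad
 \zeta_h:=(T-h)\psi_h-2\psi_h' .
\end{equation}
From \(2\Re\langle\psi_h',T\psi_h\rangle=1+b'\) and \(\langle\psi_h,\zeta_h\rangle=b\) we get
\begin{equation}\label{eq:identity}
 \|\zeta_h\|^2=r(h)-1-2b'(h),\qquad \|\zeta_h\|^2\geq b(h)^2 .
\end{equation}

The main step is to show that the residual cannot be small near \(h=0\).
Let \(O=[1-(-1)^N]/2\) project onto odd values of \(N\), and let
\begin{equation}
 k(s,t):=\langle\psi_s,O\psi_t\rangle
 =\tfrac12\Big[e^{-(s-t)^2/8}-e^{-(1-\delta)(s-t)^2/8-\delta(s+t)^2/8}\Big].
\end{equation}
Because \(T\) is Hermitian and commutes with \(O\), it cancels from the combination
\begin{align}
 \langle O\psi_s,\zeta_t\rangle-\langle\zeta_s,O\psi_t\rangle
 &=(s-t+2\partial_s-2\partial_t)\,k(s,t)\nonumber\\
 &=-\tfrac12\delta\,(s-t)\,e^{-(1-\delta)(s-t)^2/8-\delta(s+t)^2/8}.
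\end{align}
Set \(t=-s=h\neq0\) and note that \(\|O\psi_{\pm h}\|^2=(1-e^{-\delta h^2/2})/2\leq\delta h^2/4\).
The Cauchy--Schwarz inequality gives \(\|\zeta_h\|+\|\zeta_{-h}\|\geq2\sqrt\delta\,e^{-(1-\delta)h^2/2}\).
Thus \(\|\zeta_h\|^2+\|\zeta_{-h}\|^2\geq2\delta e^{-h^2}\).
Since \(\int_0^1e^{-h^2}dh\geq1-\frac13+\frac1{10}-\frac1{42}>0.74\), every \(T\) obeys
\begin{equation}\label{eq:residual}
 \int_{-1}^1\|\zeta_h\|^2\,dh\geq1.48\,\delta .
\end{equation}

It remains to show that a bias cannot compensate for this residual.
We use the differential-inequality method of Hodges and Lehmann~\cite{HodgesLehmann}.
Take any \(\beta>0\) with \(\risk<1+\beta^2\), and any \(K>1\).
By Eq.~\eqref{eq:exact}, some \(T\) has \(r\leq1+\beta^2\) on \([-K,K]\).
Equation~\eqref{eq:identity} then gives \(2b'\leq\beta^2-b^2\) on this interval.
If \(y:=-b-\beta\) is positive at \(h=1\), it stays positive on \([1,K]\) and satisfies \(y'\geq y^2/2\) there.
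Then \(0<1/y(K)\leq1/y(1)-(K-1)/2\).
So in all cases \(-b(1)\leq\beta+2/(K-1)\).
The same argument for the function \(-b(-h)\) gives \(b(-1)\leq\beta+2/(K-1)\).
Integrating Eq.~\eqref{eq:identity}, we obtain
\begin{equation}
 \int_{-1}^1\|\zeta_h\|^2\,dh\leq2\beta^2-2b(1)+2b(-1)\leq2\beta^2+4\beta+\frac{8}{K-1}.
\end{equation}
Letting \(K\to\infty\) and using Eq.~\eqref{eq:residual}, we find \(\beta^2+2\beta\geq0.74\,\delta\).
This excludes \(0<\beta\leq\delta/\sqrt{10}\), because \(\delta\leq1\) and \(1/10+2/\sqrt{10}<0.74\).
Hence \(\risk\geq1+\delta^2/10\) if \(\delta>0\).

If \(\delta=0\), averaging \(r\geq1+2b'\) over \([-K,K]\) and using \(b^2\leq r\) gives \(\risk_K\geq1-2\sqrt{\risk_K}/K\).
Hence \(\risk\geq1\), as claimed.
\end{proof}

\section{Concrete examples}
\label{sec:examples}

We first take the frequency estimation problem of Seveso \textit{et al.}~\cite{Seveso}.
A qubit prepared in \(\ket{+}\) evolves for a time \(t\) under
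\begin{equation}
 \dv{\rho}{t}=-\frac{i\theta}{2}[\sigma_z,\rho]+\frac\kappa2(\sigma_x\rho\sigma_x-\rho),
\end{equation}
where the frequency \(\theta\) may have either sign.
The state is pure at \(\theta=0\) and mixed nearby.
Its Bloch components obey \(\dot x=-\theta y\) and \(\dot y=\theta x-\kappa y\).
To second order in \(\theta\), they are \(y=\theta(1-e^{-\kappa t})/\kappa\) and \(x=1-\theta^2(\kappa t-1+e^{-\kappa t})/\kappa^2\).
This gives
\begin{equation}
 \Fs=\frac{(1-e^{-\kappa t})^2}{\kappa^2},\qquad
 \Fb=\frac{2(\kappa t-1+e^{-\kappa t})}{\kappa^2}.
\end{equation}
The jump is positive for every \(t>0\), since \(d\Delta/dt=2(1-e^{-\kappa t})^2/\kappa\).
By Proposition~\ref{prop:bounds}, the Bures metric does bound the worst-case error, as expected in Ref.~\cite{Seveso}.
However, no adaptive or collective scheme attains that bound uniformly near \(\theta=0\).
At \(\kappa t=10\), the error is already more than six times the bound.
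For long probing times, Eq.~\eqref{eq:pure} yields the exact limit
\begin{equation}
 \lim_{t\to\infty}\risk=\frac{\kappa^2}{e},
 \qquad\text{whereas}\qquad
 \frac1{\Fb}\to0,\quad\frac1{\Fs}\to\kappa^2 .
\end{equation}

Next, consider the model \(\rho_\vartheta=\cos^2\vartheta\op{0}+\sin^2\vartheta\op{1}\) of Refs.~\cite{Seveso,YeLu} at the endpoint \(\vartheta=0\).
Proposition~\ref{prop:limit} applies to \(\vartheta=h/\sqrt n\), \(0\leq h\leq K\), with \(D_h=0\) and \(\Gamma_h=h^2\op{1}\).
All the information lies in a count \(N\sim\mathrm{Poisson}(h^2)\), and the maximum likelihood estimator of \(h\) is \(\sqrt N\).
Its mean is \(h^2+O(h^4)\), so the failure of local unbiasedness found by Ye and Lu survives in the limit.
Proposition~\ref{prop:bounds} does not cover this one-sided problem, in which the sign is known.
Its minimax error is that of estimating the square root of a Poisson mean, a constant that we do not evaluate (compare Ref.~\cite{Acharya}).

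Finally, with several parameters the Poisson part need not be classical.
For the qutrit model \(\rho_\theta=(1-|\theta|^2)\op{0}+\op{v_\theta}\) with \(\ket{v_\theta}=\theta_1\ket{1}+\theta_2\ket{2}\), the intensities \(\Gamma_h=\op{v_h}\) do not all commute.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the local limit of a finite-dimensional quantum statistical model is a Gaussian shift model together with a Poisson state.
The jump of the QFI is the Fisher information carried by the Poisson part.
Because this part is blind to the sign of the parameter, the limiting QCRB is never the attainable worst-case error at an interior point with a jump.
Up to the optimal factor \(e\), that error is set by the discontinuous QFI.
We have not obtained a rate of convergence in Proposition~\ref{prop:limit}, or a closed form for Eq.~\eqref{eq:exact} at a general value of the jump.

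\appendix
\section{Proof of the limit theorem by purification}
\label{app:limit}

We realize both models on one Fock space, show that the states and the observables converge there, and then build the channels.
The convergence of pure product states to coherent states is well known~\cite{BGN}.
Fujiwara and Yamagata used a commutant to identify limiting measurements in the Gaussian case~\cite{FY2023}, and approximating an algebra together with its commutant is a theme of Ref.~\cite{HW}.
We use three standard results on von Neumann algebras~\cite{Takesaki}.
They are the bicommutant theorem, the formula \((\mathcal M_1\otimes\mathcal M_2)'=\mathcal M_1'\otimes\mathcal M_2'\), and Kaplansky's theorem that the unit ball of a strongly dense \(*\)-subalgebra is strongly dense in the unit ball of the algebra.

\subsection{A common Fock space}

Equip the operators on \(\mathcal H\) with the inner product \(\langle A,B\rangle=\tr(A^\dagger B)\), and put \(A_0=\sqrt{\rho_0}\).
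Let \(\fock\) be the bosonic Fock space over the orthogonal complement of \(A_0\).
For \(Z\perp A_0\), write
\begin{equation}
 \mathsf e(Z)=\bigoplus_{k\geq0}\frac{Z^{\otimes k}}{\sqrt{k!}},\qquad
 \ket{Z}=e^{-\|Z\|_2^2/2}\,\mathsf e(Z),\qquad
 \phi(Z)=a^\dagger(Z)+a(Z).
\end{equation}

Let \(\mathcal A_n\) be the algebra of permutation-invariant operators on \(\mathcal H^{\otimes n}\).
Averaging over permutations leaves \(\rho^{\otimes n}\) unchanged, so it suffices to treat \(\rho^{\otimes n}\) as a state on \(\mathcal A_n\).
As a Hilbert space, \(\mathcal A_n\) is the \(n\)th symmetric power of the operator space.
Counting the tensor factors orthogonal to \(A_0\) identifies it with the subspace of \(\fock\) with at most \(n\) quanta.
For \(x\in\mathcal A_n\), let \(\pi_n(x)\) be left multiplication by \(x\) on this subspace and zero on its complement.
Then \(\pi_n\) is a \(*\)-homomorphism, and
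\begin{equation}\label{eq:purif}
 \langle A^{\otimes n},\pi_n(x)A^{\otimes n}\rangle=\tr[x\,(AA^\dagger)^{\otimes n}].
\end{equation}

If \(\gamma_n\to\gamma\) in \(\mathbb C\) and \(Z_n\to Z\) with \(Z_n\perp A_0\), then
\begin{equation}\label{eq:basic}
 \big[(1+\gamma_n/n)A_0+Z_n/\sqrt n\big]^{\otimes n}\to e^\gamma\,\mathsf e(Z)
\end{equation}
in norm.
Indeed, the \(k\)-quantum component on the left is \(\binom nk^{1/2}n^{-k/2}(1+\gamma_n/n)^{n-k}Z_n^{\otimes k}\).
It converges for each \(k\), and its norm is at most \(e^{|\gamma_n|}\|Z_n\|_2^k/\sqrt{k!}\).
The convergence is uniform over families for which \(\gamma_n\) and \(Z_n\) converge uniformly to bounded limits.

\subsection{Limit of the observables}

For centered \(X\) put \(f=XA_0\).
Applying Eq.~\eqref{eq:basic} to \(e^{iX/\sqrt n}(A_0+Z/\sqrt n)\) gives the limit
\begin{equation}
 e^{i\langle f,Z\rangle-\|f\|_2^2/2}\,\mathsf e(Z+if)=e^{i\phi(f)}\mathsf e(Z).
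\end{equation}
The vectors \(\mathsf e(Z)=\lim_n(A_0+Z/\sqrt n)^{\otimes n}\) span a dense subspace.
Hence the contractions \(\pi_n[(e^{iX/\sqrt n})^{\otimes n}]\) converge strongly to \(e^{i\phi(XA_0)}\).
Next, let \(u\) be a unitary on \(Q\mathcal H\).
Left multiplication by \(P+u\) fixes \(A_0\), so \(\pi_n[(P+u)^{\otimes n}]\) converges strongly to its second quantization \(U_u\).
Let \(\mathcal M\) be the von Neumann algebra generated by all the operators \(e^{i\phi(XA_0)}\) and \(U_u\).

Right multiplications give strong limits \(e^{i\phi(A_0X)}\) and \(\tilde U_u\) in the same way.
Let \(\tilde{\mathcal M}\) be the von Neumann algebra that they generate.
In all four cases the adjoints converge strongly too.

We claim that \(\mathcal M\) is the algebra of the limit system and that \(\tilde{\mathcal M}=\mathcal M'\).
Split the one-quantum space into three orthogonal parts.

(i) The first part consists of the operators on \(P\mathcal H\) that commute with \(\rho_0\) and are orthogonal to \(A_0\).
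Its Hermitian elements are the operators \(XA_0=A_0X\) with \(X\) centered, supported on \(P\mathcal H\), and commuting with \(\rho_0\).
Their fields form a complete commuting set of position operators.
We can therefore identify the Fock space of this part with \(L^2(\Xi)\), on which \(\phi(XA_0)\) is multiplication by \(\tr(\xi X)\).

(ii) The second part is spanned by the operators \(\op{j}{k}\) with \(\lambda_j\neq\lambda_k\).
Let \(a_{jk}\) be their annihilation operators, and for \(\lambda_j>\lambda_k\) define
\begin{equation}
 c_{jk}=\frac{\sqrt{\lambda_j}\,a_{kj}+\sqrt{\lambda_k}\,a_{jk}^\dagger}{\sqrt{\lambda_j-\lambda_k}},\qquad
 \tilde c_{jk}=\frac{\sqrt{\lambda_j}\,a_{jk}+\sqrt{\lambda_k}\,a_{kj}^\dagger}{\sqrt{\lambda_j-\lambda_k}}.
\end{equation}
This is a two-mode squeezing transformation, so the Fock space of this part factorizes as \(\fock_c\otimes\fock_{\tilde c}\).
Substitution shows that \(\phi(XA_0)=G(X)\) for every centered \(X\), and that \(\phi(A_0X)\) is Eq.~\eqref{eq:G} with \(c_{jk}\) replaced by \(\tilde c_{jk}^\dagger\).

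(iii) The third part consists of the operators on \(Q\mathcal H\).
Its \(k\)-quantum space is \(\mathcal P_k\), on which \(U_u\) and \(\tilde U_u\) multiply by \(u^{\otimes k}\) from the left and from the right.
The operators \(u^{\otimes k}\) span \(\mathcal P_k\) by Schur--Weyl duality, and scalar \(u\) separate the different values of \(k\).
The two actions thus generate the left and right multiplication algebras \(\mathcal P_{\mathrm L}\) and \(\mathcal P_{\mathrm R}\) of \(\mathcal P\), which are each other's commutants.

Outside the third part, \(U_u\) acts only on the modes \(c_{jk}=a_{kj}\) with \(\lambda_k=0\), and \(\tilde U_u\) only on the corresponding modes \(\tilde c_{jk}\).
Weyl operators generate all bounded operators on their modes.
Therefore
\begin{align}
 \mathcal M&=L^\infty(\Xi)\otimes\mathcal B(\fock_c)\otimes\openone\otimes\mathcal P_{\mathrm L},\nonumber\\
 \tilde{\mathcal M}&=L^\infty(\Xi)\otimes\openone\otimes\mathcal B(\fock_{\tilde c})\otimes\mathcal P_{\mathrm R}=\mathcal M',
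 \label{eq:commutant}
\end{align}
which proves the claim.
The number \(N\) of quanta in the third part commutes with \(\mathcal M\).

\subsection{Limit of the states}

Let \(Y=YP\) be orthogonal to \(A_0\), and let \(C=QCQ\).
Then \(\ket{Y+C}=\ket{Y}\otimes\ket{C}\), where the second factor belongs to the third part.
We have \(\bra{Y}e^{i\phi(f)}\ket{Y}=\exp(2i\Re\langle f,Y\rangle-\|f\|_2^2/2)\), and \(\langle C^{\otimes k},xC^{\otimes k}\rangle=\tr[x(CC^\dagger)^{\otimes k}]\) for \(x\in\mathcal P_k\).
Comparison with Eqs.~\eqref{eq:gauss} and \eqref{eq:poisson} shows that
\begin{equation}\label{eq:restriction}
 \ket{Y}\otimes\ket{C}\ \text{ restricts on }\mathcal M\text{ to }\ \Phi_{YA_0+A_0Y^\dagger}\otimes\Pi_{CC^\dagger}.
\end{equation}
In particular, this justifies Eq.~\eqref{eq:psi}.

For \(\rho\) near \(\rho_0\), choose the amplitude
\begin{equation}
 A(\rho)=\rho P(P\rho P)^{-1/2}+\sqrt{S(\rho)} .
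\end{equation}
It satisfies \(AA^\dagger=\rho\) by Eq.~\eqref{eq:schur}.
Its first term is smooth in \(\rho\) and equals \(A_0\) at \(\rho_0\).
Put \(A_{n,h}=A(\rho_{n,h})\).
By Eq.~\eqref{eq:hyp},
\begin{equation}
 \sqrt n\,(A_{n,h}-A_0)\to Z_h:=Y_h+\sqrt{\Gamma_h}
\end{equation}
uniformly in \(h\), where the \(Y_h=Y_hP\) are bounded and \(Y_hA_0+A_0Y_h^\dagger=D_h\).
The overlap \(\langle A_0,A_{n,h}\rangle=\tr[A_0(P\rho_{n,h}P)^{1/2}]\) is real, so it equals \(1-\|A_{n,h}-A_0\|_2^2/2\).
Hence \(Z_h\perp A_0\), and Eq.~\eqref{eq:basic} with \(\gamma=-\|Z_h\|_2^2/2\) gives
\begin{equation}\label{eq:states}
 \sup_h\big\|A_{n,h}^{\otimes n}-\ket{Z_h}\big\|\to0 .
\end{equation}
By Eq.~\eqref{eq:restriction}, the vector \(\ket{Z_h}\) represents \(\Phi_{D_h}\otimes\Pi_{\Gamma_h}\).
Let \(\mathcal Z\) be the closure of the set of all \(Z_h\).
It is compact, and so is the set of vectors \(\ket{Z}\) with \(Z\in\mathcal Z\).

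\subsection{Construction of the channels}

We describe channels in the Heisenberg picture, as normal unital completely positive maps.
Fix \(\epsilon>0\).
There are a matrix algebra \(M_m\) and channels \(\mathcal C:M_m\to\mathcal M\) and \(\mathcal D:\mathcal B(\fock)\to M_m\) such that
\begin{equation}\label{eq:finite}
 \big|\bra{Z}\mathcal C\mathcal D(x)-x\ket{Z}\big|\leq\epsilon\|x\|
 \qquad(x\in\mathcal M,\ Z\in\mathcal Z).
\end{equation}
To see this, divide a large cube in \(\Xi\) into small cubic cells.
The compression \(\mathcal C\) records the cell that contains \(\xi\), and projects onto bounded values of \(N\) and of the number of \(c\) quanta.
If any of these steps fails, it outputs a fixed state.
The decompression \(\mathcal D\) prepares the normalized indicator function of the cell in \(L^2(\Xi)\), keeps the \(c\) modes, and puts the \(\tilde c\) modes in their vacuum.
It extends the state on each \(\mathcal P_k\) to the \(k\)-quantum space by the trace-preserving conditional expectation onto left multiplications.
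As the cells shrink and the cutoffs grow, the composition recovers each normal state of \(\mathcal M\) in norm.
Channels are contractions, so the recovery is uniform on compact sets.
This proves Eq.~\eqref{eq:finite}.

\emph{From the copies to the limit.}
Let \(E_{ij}\) be the matrix units of \(M_m\).
The Choi matrix \([\mathcal C(E_{ij})]\) is positive, and its square root has entries \(V_{li}\in\mathcal M\) with \(\mathcal C(E_{ij})=\sum_lV_{li}^\dagger V_{lj}\).
The column \(V\) formed from these \(m^2\) entries satisfies \(V^\dagger V=\openone\).
Apply Kaplansky's theorem to matrices over \(\mathcal M\).
For any \(\eta>0\), it gives a column \(W\) whose entries are polynomials in the generators of \(\mathcal M\), with \(\|W\|\leq1\) and \(\|(W-V)\ket{Z}\|\leq\eta\) for all \(Z\in\mathcal Z\).

Replace each generator by its \(n\)-copy approximant.
This gives uniformly bounded columns \(W_n\) over \(\mathcal A_n\) such that \(\pi_n(W_n)\to W\) strongly, together with the adjoints.
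Set \(V_n=W_n\,\ell(W_n^\dagger W_n)\) with \(\ell(t)=\min\{1,t^{-1/2}\}\).
Then \(V_n^\dagger V_n\leq\openone\).
Continuous functions preserve the strong convergence of bounded sequences of Hermitian operators, so \(\pi_n(V_n)\to W\ell(W^\dagger W)=W\) strongly.
The map
\begin{equation}
 \mathcal C_n(y)=\sum_{l,i,j}y_{ij}V_{n,li}^\dagger V_{n,lj}+y_{11}(\openone-V_n^\dagger V_n)
\end{equation}
is a channel \(M_m\to\mathcal A_n\).
Since \(m\) is fixed, for small \(\eta\) and large \(n\) we have \(|\bra{Z}\pi_n\mathcal C_n(y)-\mathcal C(y)\ket{Z}|\leq\epsilon\|y\|\) for all \(y\) and all \(Z\in\mathcal Z\).
By Eqs.~\eqref{eq:purif}, \eqref{eq:states}, and \eqref{eq:finite}, the restriction of \(\mathcal C_n\mathcal D\) to \(\mathcal M\) has error at most \(2\epsilon+o(1)\) in Eq.~\eqref{eq:forward}.

\emph{From the limit to the copies.}
The map \(\hat\pi_n(x)=\pi_n(x)+\tr(\rho_0^{\otimes n}x)[\openone-\pi_n(\openone)]\) is a channel, and hence so is \(\mathcal C\mathcal D\hat\pi_n:\mathcal A_n\to\mathcal M\).
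By Eqs.~\eqref{eq:purif} and \eqref{eq:states}, its error in Eq.~\eqref{eq:backward} is, up to \(o(1)\), at most
\begin{equation}\label{eq:error}
 \sup_{Z\in\mathcal Z}\ \sup_{x\in\mathcal A_n,\ \|x\|\leq1}
 \big|\bra{Z}\mathcal C\mathcal D\hat\pi_n(x)-\hat\pi_n(x)\ket{Z}\big| .
\end{equation}
Suppose that this exceeds \(2\epsilon\) along a subsequence, at points \(Z_n\) and \(x_n\).
By compactness we may assume that \(Z_n\to Z\in\mathcal Z\), and that \(\hat\pi_n(x_n)\) converges in the weak operator topology to a contraction \(x\).
Each \(\hat\pi_n(x_n)\) commutes with the right multiplications on \(\mathcal A_n\), extended by zero.
These include approximants that converge strongly, with their adjoints, to the generators of \(\tilde{\mathcal M}\).
So \(x\) commutes with \(\tilde{\mathcal M}\), and Eq.~\eqref{eq:commutant} gives \(x\in\mathcal M''=\mathcal M\).
Since \(\mathcal C\mathcal D\) is normal, passing to the limit yields \(|\bra{Z}\mathcal C\mathcal D(x)-x\ket{Z}|\geq2\epsilon\), which contradicts Eq.~\eqref{eq:finite}.

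Both errors are thus at most \(2\epsilon+o(1)\).
Letting \(\epsilon\) decrease to zero sufficiently slowly with \(n\) proves Proposition~\ref{prop:limit}.

\section{Estimators for the upper bounds}
\label{app:estimators}

Rescale the parameter so that \(\Fs=1\), and put \(\nu=\Delta/4\).
By clipping and Proposition~\ref{prop:limit}, it suffices to bound the error in the limit model uniformly over \(h\in\mathbb R\).

\subsection{Proof of Eq.~\eqref{eq:upper}}

Observe the two variables in Eq.~\eqref{eq:classical}.
They are \(x=h+z\), with \(z\) standard normal, and an independent count \(N\sim\mathrm{Poisson}(\nu h^2)\).
Define the functions of \(x\)
\begin{equation}
 u=\frac{x}{1+x^2},\qquad f=u'+u^2=\frac1{(1+x^2)^2},\qquad w=-2\arctan x+4xf-2f' .
\end{equation}
Differentiation shows that \(w'=-2(x-\partial_x)^2f\).
Gaussian integration by parts~\cite{Stein} gives \(\E[zv(x)]=\E v'\), or equivalently \(\E[(x-\partial_x)v]=h\,\E v\).
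Therefore \(\E w'=-2h^2\,\E(u'+u^2)\).

For \(0\leq\eta\leq1\), use the estimator
\begin{equation}
 \hat h=x+\eta g,\qquad g=2Nu(x)+\nu[w(x)-2x].
\end{equation}
The mean and the variance of \(N\) both equal \(\nu h^2\), so
\begin{equation}
 \E\,\partial_xg=-2\nu-2\nu h^2\,\E u^2,\qquad
 \E g^2=4\nu h^2\,\E u^2+\nu^2B,
\end{equation}
where \(B:=\E[(2h^2u-2x+w)^2]\).
It follows that
\begin{equation}
 \E(\hat h-h)^2=1+2\eta\,\E\,\partial_xg+\eta^2\,\E g^2\leq1-4\eta\nu+\eta^2\nu^2B .
\end{equation}

To bound \(B\), write \(h^2u-x=(z^2-1)u-2z\,xu\).
Since \(|u|\leq1/2\) and \(|xu|\leq1\), the root mean square of this expression is at most \(2+1/\sqrt2\).
The function \(w\) is odd.
For \(x\geq0\) it is the sum of \(-2\arctan x\in(-\pi,0]\), of \(4x/(1+x^2)^2\in[0,1.3]\), and of \(8x/(1+x^2)^3\in[0,2.1]\).
Thus \(|w|\leq3.4\) and \(B\leq(4+\sqrt2+3.4)^2<80\).
Choosing \(\eta\) so that \(4\eta\nu=\tau\) bounds the error by \(1-\tau+5\tau^2\), which is Eq.~\eqref{eq:upper}.

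\subsection{Proof of Eq.~\eqref{eq:pure}}

For pure \(\rho_0\), the Gaussian part consists only of modes \(c_{jk}=a_{kj}\) with \(\lambda_k=0\).
They are in the coherent state \(\varphi_h=\ket{hY}\), and every Hermitian operator on them can be measured.
We have \(\langle\varphi_s,\varphi_h\rangle=e^{-(s-h)^2/8}\), and hence \(\|\varphi_s-\varphi_h\|\leq|s-h|/2\).

First measure \(N\) and estimate \(|h|\) by \(s=\sqrt{N/\nu}\).
Then measure the observable
\begin{equation}
 T_s=\begin{cases}
 s\,\big(\op{\varphi_s}-\op{\varphi_{-s}}\big),& s\leq3,\\
 s\,\operatorname{sgn}G(L),& s>3,
 \end{cases}
\end{equation}
and report its outcome.
By symmetry we may take \(h\geq0\).

For \(s\leq3\), we have \(\|(T_s-s)\varphi_s\|=se^{-s^2/2}\leq e^{-1/2}\) and \(\|T_s-s\|\leq2s\).
The triangle inequality gives
\begin{equation}\label{eq:conditional}
 \|(T_s-h)\varphi_h\|\leq e^{-1/2}+4|s-h| .
\end{equation}
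For \(s>3\), the probability of a negative outcome is at most \(e^{-h^2/2}/2\).
Hence \(\|(T_s-h)\varphi_h\|\leq|s-h|+q(h)\), where \(q(h)=\sqrt2\,he^{-h^2/4}\).
Since \(|q'|\leq\sqrt2\) and \(q(s)\leq q(3)<e^{-1/2}\), Eq.~\eqref{eq:conditional} holds in this case as well.

For \(h>0\) we have \(\E(s-h)^2\leq\E(s^2-h^2)^2/h^2=1/\nu\), and for \(h=0\) we have \(s=0\).
By Minkowski's inequality, the root mean square error is at most \(e^{-1/2}+4/\sqrt\nu=e^{-1/2}+8/\sqrt\Delta\).
Undoing the rescaling gives the upper bound in Eq.~\eqref{eq:pure}.
The lower bound is contained in Eq.~\eqref{eq:lower}.

\begin{thebibliography}{99}
\bibitem{Helstrom} C. W. Helstrom, \textit{Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).
\bibitem{FY2023} A. Fujiwara and K. Yamagata, Efficiency of estimators for locally asymptotically normal quantum statistical models, arXiv:2209.00832.
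\bibitem{Safranek} D. \v{S}afr\'anek, Discontinuities of the quantum Fisher information and the Bures metric, Phys. Rev. A \textbf{95}, 052320 (2017).
\bibitem{Seveso} L. Seveso, F. Albarelli, M. G. Genoni, and M. G. A. Paris, On the discontinuity of the quantum Fisher information for quantum statistical models with parameter dependent rank, arXiv:1906.06185.
\bibitem{YeLu} Y. Ye and X.-M. Lu, Quantum Cram\'er-Rao bound for quantum statistical models with parameter-dependent rank, arXiv:2111.00927.
\bibitem{YCH} Y. Yang, G. Chiribella, and M. Hayashi, Attaining the ultimate precision limit in quantum state estimation, Commun. Math. Phys. \textbf{368}, 223 (2019).
\bibitem{KahnGuta} J. Kahn and M. Gu\c{t}\u{a}, Local asymptotic normality for finite dimensional quantum systems, Commun. Math. Phys. \textbf{289}, 597 (2009).
\bibitem{Lahiry} S. Lahiry and M. Nussbaum, Minimax estimation of low-rank quantum states and their linear functionals, arXiv:2111.03279.
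\bibitem{Yamaguchi} K. Yamaguchi and H. Tajima, Quantifying symmetry breaking with metric adjusted quantum geometric tensors, arXiv:2609.11926.
\bibitem{Zhou} S. Zhou, Quantum metrology of mixed states via purification, arXiv:2605.03975.
\bibitem{LeCam} L. Le Cam, \textit{Asymptotic Methods in Statistical Decision Theory} (Springer, New York, 1986).
\bibitem{TsangPoisson} M. Tsang, Poisson quantum information, arXiv:2103.08532.
\bibitem{CJL} Y. Chen, M. Junge, and N. Lashkari, Operator algebras and third quantization, arXiv:2509.02293.
\bibitem{Acharya} A. Acharya and M. Gu\c{t}\u{a}, Minimax estimation of qubit states with Bures risk, arXiv:1708.04941.
\bibitem{FY2020} A. Fujiwara and K. Yamagata, Noncommutative Lebesgue decomposition and contiguity with applications in quantum statistics, Bernoulli \textbf{26}, 2105 (2020).
\bibitem{GillLevit} R. D. Gill and B. Y. Levit, Applications of the van Trees inequality: a Bayesian Cram\'er-Rao bound, Bernoulli \textbf{1}, 59 (1995).
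\bibitem{TsangBayes} M. Tsang, Conservative classical and quantum resolution limits for incoherent imaging, J. Mod. Opt. \textbf{65}, 1385 (2018).
\bibitem{Girotti} F. Girotti, A. Godley, and M. Gu\c{t}\u{a}, Optimal estimation of pure states with displaced-null measurements, arXiv:2310.06767.
\bibitem{ZhouJiang} S. Zhou and L. Jiang, An exact correspondence between the quantum Fisher information and the Bures metric, arXiv:1910.08473.
\bibitem{HodgesLehmann} J. L. Hodges and E. L. Lehmann, Some applications of the Cram\'er-Rao inequality, in \textit{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability} (University of California Press, Berkeley, 1951), p.~13.
\bibitem{BGN} C. Butucea, M. Gu\c{t}\u{a}, and M. Nussbaum, Local asymptotic equivalence of pure quantum states ensembles and quantum Gaussian white noise, arXiv:1705.03445.
\bibitem{HW} U. Haagerup and C. Winsl{\o}w, The Effros--Mar\'echal topology in the space of von Neumann algebras, Amer. J. Math. \textbf{120}, 567 (1998).
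\bibitem{Takesaki} M. Takesaki, \textit{Theory of Operator Algebras I} (Springer, New York, 1979).
\bibitem{Stein} C. M. Stein, Estimation of the mean of a multivariate normal distribution, Ann. Statist. \textbf{9}, 1135 (1981).
\end{thebibliography}

\end{document}
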